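\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\probd}{\mathbb{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Exd}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pae}{\mathbb{P}\mbox{-a.e.\ }\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]

\title[Pinning models with a fixed number of contacts]{Disordered pinning models with a fixed number of contacts: a short proof that gaps are logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
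A homogeneous pinning model that is forced to have few contacts may
respond by opening one macroscopic gap. Giacomin and Zamparo proved
that disorder suppresses this big jump: when a system of size $n$ is
conditioned on a contact density in a compact subset of $(0,1)$, its
largest gap is $O(\log n)$. Their proof uses a quenched local central
limit theorem, a smoothing inequality, and a detailed theory of the
localized phase. We give a short self-contained proof that uses none
of these. The local limit theorem is replaced by a deterministic
inequality, obtained by exchanging the tails of two configurations,
and smoothing is replaced by a covariance estimate on a single block.
The proof also covers contact densities up to and including $1$, a
case that had been left open, and it requires only a polynomial lower
bound on the inter-arrival law.

\smallskip
\noindent\emph{AMS subject classification (2020 MSC)}: 60K37, 82B44, 60K35.
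\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The pinning model}

Let $p$ be a probability mass function on $\N:=\{1,2,\ldots\}$, the
inter-arrival law of a renewal process started at $0$. For $n\in\N$
let $\cC_n$ be the collection of all \emph{configurations}
$\tau=\{0=s_0<s_1<\cdots<s_l=n\}$ with integer points. These points
are the \emph{contacts} and the pairs $(s_{i-1},s_i)$ are the
\emph{gaps}. We write $L_n(\tau):=l$ for the contact number and
$M_n(\tau):=\max_i(s_i-s_{i-1})$ for the length of the largest gap.
Given $h\in\Rl$ and real \emph{charges} $\omega=\{\omega_a\}_{a\in\N}$,
put
\begin{equation*}
 w_{h,\omega}(\tau):=\prod_{i=1}^{l}p(s_i-s_{i-1})\,\ee^{h+\omega_{s_i}}\,,
 \qquad
 Z_{n,h}(\omega):=\sum_{\tau\in\cC_n}w_{h,\omega}(\tau)\,,
\end{equation*}
and $Z_{0,h}:=1$. The \emph{pinning model} is the probability
$\prob_{n,h,\omega}:=w_{h,\omega}/Z_{n,h}(\omega)$ on $\cC_n$, with
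expectation $\Ex_{n,h,\omega}$ (see \cite{G} for background). Since
$h$ enters the weights only through the factor $\ee^{hL_n}$, the
conditional law $\prob_{n,h,\omega}[\,\cdot\,|L_n=l]$ does not depend
on $h$.

Two assumptions are in force throughout.

\begin{assumption}
\label{ass:p}
There is $A>0$ such that $p(t)\ge\eps_t:=(t+1)^{-A}$ for all $t\in\N$.
\end{assumption}

In particular $\eps_n\le p(t)\le1$ whenever $t\le n$. The laws
considered in \cite{GZ} are strictly positive and of the form
$p(t)=\ell(t)/t^{1+\alpha}$, with $\alpha\ge1$ and $\ell$ slowly
varying. They satisfy Assumption~\ref{ass:p} because
$\log p(t)/\log t\to-1-\alpha$.

\begin{assumption}
\label{ass:omega}
Under a law $\probd$, with expectation $\Exd$, the charges are
i.i.d.\ with $\Exd[\omega_1]=0$, $\Exd[\omega_1^2]>0$, and
$\Exd[\ee^{\eta|\omega_1|}]<+\infty$ for some $\eta>0$.
\end{assumption}

We need two elementary facts about the partition function. The first
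is
\begin{equation}
\label{eq:basic}
 \log\eps_n+h+\omega_n\le\log Z_{n,h}(\omega)\le\sum_{a=1}^n(h+\omega_a)_+\,,
\end{equation}
where $x_+:=\max\{x,0\}$. For the lower bound, keep only the
configuration $\{0,n\}$. For the upper bound, note that
$\sum_\tau\prod_ip(s_i-s_{i-1})\le1$, this sum being the probability
that the renewal visits $n$. The second fact is that weights factorize
at a contact. With $\vartheta$ the left shift on the charges,
\begin{equation}
\label{eq:factor}
 Z_{a,h}(\omega)\,Z_{n-a,h}(\vartheta^a\omega)
 =\sum_{\tau\in\cC_n:\,a\in\tau}w_{h,\omega}(\tau)\le Z_{n,h}(\omega)
 \qquad\text{for }0\le a\le n\,.
\end{equation}

\subsection{Main result: no big jump under contact number conditioning}

When the charges vanish and $p$ is regularly varying with finite mean,
conditioning on a small positive contact density produces a gap of
order $n$, called a \emph{big jump} \cite[Proposition~1.4]{GZ}.
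Giacomin and Havret \cite{GH} discovered that disorder destroys the
big jump, and obtained the bound $M_n=o(n)$ under stronger
integrability conditions on the charges. Giacomin and Zamparo
\cite[Theorem~1.7]{GZ} improved this to $O(\log n)$, which is the
order of the largest gap in the localized phase without conditioning
(see \cite{GT1,GZ0}, and \cite{GLZ} for correlated Gaussian charges).
We prove their theorem in the following form.

\begin{theorem}
\label{th:main}
There are non-random constants $c_r>0$, indexed by $r\in(0,1)$, such
that for $\pae$, for all $h\in\Rl$ and all $r\in(0,1)$,
\begin{equation*}
 \lim_{n\uparrow\infty}\ \max_{l\in\N:\,rn\le l\le n}\,
 \prob_{n,h,\omega}\big[M_n>c_r\log n\,\big|\,L_n=l\big]=0\,.
\end{equation*}
\end{theorem}

In \cite[Theorem~1.7]{GZ} the density $l/n$ ranges over a compact set
$R\subset(0,1)$, so that result follows by taking $r=\min R$. The
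extension to densities that reach $1$ is conjectured in
\cite[Section~1.6.3]{GZ}.

\subsection{The method and its relation to earlier work}

We keep the outer scheme of \cite{GZ}: choose a convenient $h$, bound
the unconditioned probability of a long gap, and divide by
$\prob_{n,h,\omega}[L_n=l]$. The scheme has three inputs, and we
obtain each of them by an elementary argument.

\subsubsection{The cost of conditioning}
In \cite{GZ} the denominator is estimated by a quenched local central
limit theorem. That theorem builds on the correlation bounds, the
central limit theorem, and the smoothness and strict convexity of the
free energy proved in \cite{GZ0}. However, the numerator can be made
smaller than any given power of $1/n$, so any polynomial lower bound
on the denominator is enough. We choose $h$ so that $l$ is a
\emph{median} of $L_n$, and get such a bound for every $\omega$ by
exchanging the tails of two configurations
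(Lemma~\ref{lem:exchange}). The charges cancel in this exchange. Tail
exchange is a classical device for lattice paths \cite{GV}, and swaps
between two replicas are a known source of log-concavity inequalities
(see, e.g., \cite[Section~8.2.2]{S}).

\subsubsection{Localization at small densities}
The chosen $h$ must lie in the localized phase, that is,
$\Exd[\log Z_{m,h}]$ must be positive for some $m$. So one has to know
that this phase contains arbitrarily small contact densities. In
\cite{GZ} this comes from a quadratic smoothing inequality, which
extends the rare stretch estimates of \cite{GT2,CdH} and uses a
theorem of \cite{CdH}. We prove only the qualitative statement
(Proposition~\ref{prop:dilute}), by comparing bulk fluctuations with a
boundary cost in the manner of Imry and Ma \cite{IM} and of Aizenman
and Wehr \cite{AW}. For pinning models, the closest work is that of
Lacoin \cite{L}, who uses finite-volume bounds to prove rounding for
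stretched exponential renewals with Gaussian charges. Toninelli
\cite{T} goes in the opposite direction, from smoothing to
finite-volume bounds on the contact number.

\subsubsection{Long gaps in the localized phase}
The reduction to the probability of a single gap is as in
\cite[Lemma~3.7]{GZ}. There, the exponential decay of that probability
is taken from \cite{GZ0}, where it rests on a concentration inequality
for $\log Z_{n,h}$. We use a standard Chernoff bound over independent
blocks instead (Lemma~\ref{lem:gaps}).

\smallskip

The local limit theorem, the quadratic smoothing bound, and the
mesoscopic density estimate of \cite{GZ} carry further information,
and we do not recover them.

\subsection{Organization of the rest of the paper}

Section~\ref{sec:dilute} constructs localized systems of small contact
density. Section~\ref{sec:conditioning} treats the cost of
conditioning and the probability of a long gap, and ends with the
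proof of Theorem~\ref{th:main}. Besides textbook inequalities, the
only outside result we use is the strong law of large numbers.

\section{Disorder allows localization at small contact density}
\label{sec:dilute}

This is the only section that needs the hypothesis
$\Exd[\omega_1^2]>0$. Its goal is the following result.

\begin{proposition}
\label{prop:dilute}
For every $r\in(0,1)$ there exist $m\in\N$ and $h_o\in\Rl$ such that
\begin{enumerate}
\item[$(i)$] $\Exd[\log Z_{m,h_o}]>0$;
\item[$(ii)$] $\lim_{n\uparrow\infty}\prob_{n,h_o,\omega}[L_n\ge rn]=0$ for $\pae$.
\end{enumerate}
\end{proposition}

We shall tune $h$ so that $\log Z_{m,h}$ has mean $1$. The lower bound
in \eqref{eq:basic} then leaves this variable little room to
fluctuate. On the other hand, the next lemma shows that every contact
contributes to its covariance with the total charge, so there must be
few contacts. A version of the lemma for tilted charges is proved in
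\cite[Section~2]{GZ}, and the pointwise bound \eqref{eq:pointwise}
comes from there. Chebyshev's association inequality shortens the rest
of the argument.

\begin{lemma}
\label{lem:cov}
There exists $\kappa>0$ such that for all $m\in\N$ and $h\in\Rl$
\begin{equation*}
 \kappa\,\Exd\big[\Ex_{m,h,\cdot}[L_m]\big]\le
 \Exd\big[(\omega_1+\cdots+\omega_m)\log Z_{m,h}\big]\,.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Put $\psi(u):=u_+(1-\ee^{-u_+})$ and $\kappa:=\Exd[\psi(\omega_1)]$.
We have $\kappa>0$ because $\omega_1$ is centered and non-degenerate.
Fix $a\in\{1,\ldots,m\}$ and all the charges other than $\omega_a$.
Then $\log Z_{m,h}=g(\omega_a)$, where $g(u):=\log(b+b'\ee^u)$ with
some $b\ge0$ and $b'>0$, and
$g'(\omega_a)=\prob_{m,h,\omega}[a\in\tau]$. The function $g'$ is
non-decreasing with values in $(0,1]$, while $\ee^{-u}g'(u)$ is
non-increasing. Hence for $u>0$
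\begin{equation}
\label{eq:pointwise}
 g(u)-g(0)\ge\int_0^u\ee^{v-u}g'(u)\,\dd v=(1-\ee^{-u})\,g'(u)\,.
\end{equation}
For $u\le0$ we have $u[g(u)-g(0)]\ge0$, so
$u[g(u)-g(0)]\ge\psi(u)g'(u)$ for all $u\in\Rl$. Writing $\Exd_a$ for
the average over $\omega_a$, which is centered, we find
\begin{equation*}
 \Exd_a\big[\omega_a\,g(\omega_a)\big]
 =\Exd_a\big[\omega_a\{g(\omega_a)-g(0)\}\big]
 \ge\Exd_a\big[\psi(\omega_a)g'(\omega_a)\big]
 \ge\kappa\,\Exd_a\big[g'(\omega_a)\big]\,.
\end{equation*}
The last step holds because two non-decreasing functions of one real
random variable have non-negative covariance. Now average over the
other charges and sum over $a$. All terms are integrable by
\eqref{eq:basic}.
\end{proof}

To pass from one block to a large system we use a finite-volume upper
bound of a familiar kind (compare \cite[Proposition~2.7]{GT1} and
\cite{L}).

\begin{lemma}
\label{lem:blocks}
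Let $m\in\N$ and $h\in\Rl$. For $\pae$
\begin{equation*}
 \limsup_{n\uparrow\infty}\frac1n\log Z_{n,h}(\omega)\le
 \frac1m\,\Exd\Big[\log Z_{m,h}+\log\big(1+\eps_m^{-2}\ee^{-h-\omega_m}\big)\Big]\,.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Set $k:=\lceil n/m\rceil$ and $B:=\{m,2m,\ldots,km\}$. A configuration
$\tau\in\cC_n$ is determined by $\hat\tau:=\tau\cup B\in\cC_{km}$
together with the set $D:=B\setminus\tau$ of added contacts. A gap of
$\hat\tau$ that is not a gap of $\tau$ has an endpoint in $D$ and
length at most $m$. There are at most $2|D|$ such gaps. Since $p\le1$
on the gaps of $\tau$ that have been destroyed, we get
\begin{equation*}
 w_{h,\omega}(\tau)\le w_{h,\omega}(\hat\tau)\prod_{a\in D}\eps_m^{-2}\ee^{-h-\omega_a}\,.
\end{equation*}
Summing over all $\hat\tau\supseteq B$ and all $D\subseteq B$, and
using the factorization in \eqref{eq:factor}, we obtain
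\begin{equation*}
 Z_{n,h}(\omega)\le\prod_{j=1}^{k}Z_{m,h}\big(\vartheta^{(j-1)m}\omega\big)
 \big(1+\eps_m^{-2}\ee^{-h-\omega_{jm}}\big)\,.
\end{equation*}
The $k$ factors are i.i.d.\ with integrable logarithms, and the strong
law of large numbers gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dilute}]
Here $O(\cdot)$ refers to $m\uparrow\infty$, with constants that
depend only on $A$, $\eta$, and the law of $\omega_1$, and
$\|\cdot\|_q$ is the norm of $L^q(\probd)$. By \eqref{eq:basic} and
the inequality $x_+\le\ee^{\eta x}/\eta$,
\begin{equation*}
 h-A\log(m+1)\le\Exd[\log Z_{m,h}]\le
 \frac m\eta\,\ee^{\eta h}\,\Exd[\ee^{\eta\omega_1}]\,.
\end{equation*}
The middle term is $m$-Lipschitz in $h$, so it equals $1$ at some
point $h_m$, and the same two bounds give $|h_m|=O(\log m)$.

Put $Y:=\log Z_{m,h_m}$ and $\Sigma:=\omega_1+\cdots+\omega_m$. From
\eqref{eq:basic} we get
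\begin{equation*}
 \|Y\|_1=1+2\,\Exd[(-Y)_+]=O(\log m)\qquad\text{and}\qquad
 \|Y\|_4=O(m\log m)\,.
\end{equation*}
Also $\Exd[\Sigma^4]\le3m^2\,\Exd[\omega_1^4]$. Lemma~\ref{lem:cov}
and H\"older's inequality with exponents $4$, $3/2$, and $12$
therefore yield
\begin{equation}
\label{eq:few}
 \kappa\,\Exd\big[\Ex_{m,h_m,\cdot}[L_m]\big]
 \le\Exd\big[|\Sigma|\,|Y|^{2/3}|Y|^{1/3}\big]
 \le\|\Sigma\|_4\,\|Y\|_1^{2/3}\,\|Y\|_4^{1/3}=O\big(m^{5/6}\log m\big)\,.
\end{equation}
Set $\delta:=m^{-6/7}$ and $h_o:=h_m-\delta$. We check that $(i)$ and
$(ii)$ hold if $m$ is large.

\smallskip
\noindent\textit{Part (i).} We have
$Z_{m,h_o}=Z_{m,h_m}\Ex_{m,h_m,\cdot}[\ee^{-\delta L_m}]$. By Jensen's
inequality and \eqref{eq:few},
\begin{equation*}
 \Exd[\log Z_{m,h_o}]\ge1-\delta\,\Exd\big[\Ex_{m,h_m,\cdot}[L_m]\big]
 =1-O\big(m^{-1/42}\log m\big)\,,
\end{equation*}
which is positive for large $m$.

\smallskip
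\noindent\textit{Part (ii).} Markov's inequality gives
\begin{equation*}
 \prob_{n,h_o,\omega}[L_n\ge rn]\le
 \ee^{-\delta rn}\,\Ex_{n,h_o,\omega}\big[\ee^{\delta L_n}\big]
 =\ee^{-\delta rn}\,\frac{Z_{n,h_m}(\omega)}{Z_{n,h_o}(\omega)}\,.
\end{equation*}
Almost surely $\omega_n/n\to0$, so
$\liminf_n n^{-1}\log Z_{n,h_o}\ge0$ by \eqref{eq:basic}. We bound the
numerator by Lemma~\ref{lem:blocks}, recalling that $\Exd[Y]=1$ and
$|h_m|=O(\log m)$. It follows that for $\pae$
\begin{equation*}
 \limsup_{n\uparrow\infty}\frac1n\log\prob_{n,h_o,\omega}[L_n\ge rn]
 \le-r\,m^{-6/7}+O\Big(\frac{\log m}{m}\Big)\,.
\end{equation*}
The right-hand side is non-random and negative for large $m$.
\end{proof}

\section{The largest gap under contact number conditioning}
\label{sec:conditioning}

\subsection{An exchange inequality for the contact number}

The next lemma shows that a median of $L_n$ has at least polynomially
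small probability, whatever the charges are.

\begin{lemma}
\label{lem:exchange}
For all $n,l\in\N$, all $h\in\Rl$, and every sequence $\omega$
\begin{equation*}
 \prob_{n,h,\omega}[L_n<l]\;\prob_{n,h,\omega}[L_n\ge l]
 \le n\,\eps_n^{-2}\,\prob_{n,h,\omega}[L_n=l]\,.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exchange}]
Write $w:=w_{h,\omega}$. For $\sigma,\sigma'\in\cC_n$ and
$a\in\{0,\ldots,n-1\}$, exchange the parts of $\sigma$ and $\sigma'$
to the right of $a$:
\begin{equation*}
 \tau_a:=\big(\sigma\cap[0,a]\big)\cup\big(\sigma'\cap(a,n]\big)\,,\qquad
 \tau_a':=\big(\sigma'\cap[0,a]\big)\cup\big(\sigma\cap(a,n]\big)\,.
\end{equation*}
For fixed $a$, the map $(\sigma,\sigma')\mapsto(\tau_a,\tau_a')$ is an
involution of $\cC_n\times\cC_n$. Each of the four configurations has
exactly one gap $(i,j)$ with $i\le a<j$, and the corresponding factor
$p(j-i)$ lies in $[\eps_n,1]$. All the other factors, including those
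that carry the charges, are the same in $w(\sigma)w(\sigma')$ and in
$w(\tau_a)w(\tau_a')$. Thus
\begin{equation*}
 w(\sigma)w(\sigma')\le\eps_n^{-2}\,w(\tau_a)w(\tau_a')\,.
\end{equation*}
Now $\tau_0=\sigma'$, $\tau_{n-1}=\sigma$, and $L_n(\tau_a)$ changes by
at most $1$ when $a$ increases by $1$. So, if
$L_n(\sigma)<l\le L_n(\sigma')$, then $L_n(\tau_a)=l$ for some $a$.
Consequently
\begin{align*}
 \sum_{\substack{\sigma,\sigma':\\ L_n(\sigma)<l\le L_n(\sigma')}}w(\sigma)w(\sigma')
 &\le\eps_n^{-2}\sum_{a=0}^{n-1}\ \sum_{\substack{\sigma,\sigma':\\ L_n(\tau_a)=l}}w(\tau_a)w(\tau_a')\\
 &=n\,\eps_n^{-2}\,Z_{n,h}(\omega)\sum_{\tau:\,L_n(\tau)=l}w(\tau)\,.
\end{align*}
Dividing by $Z_{n,h}(\omega)^2$ completes the proof.
\end{proof}

\subsection{Long gaps without conditioning}

Property $(i)$ of Proposition~\ref{prop:dilute} is enough to make long
gaps exponentially unlikely, uniformly in $h\ge h_o$.

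\begin{lemma}
\label{lem:gaps}
Suppose that $\Exd[\log Z_{m,h_o}]>0$ for some $m\in\N$ and
$h_o\in\Rl$. Then there exist $\gamma>0$ and $G>0$ such that for all
$n\in\N$ and $x\ge0$
\begin{equation*}
 \Exd\bigg[\sup_{h\ge h_o}\prob_{n,h,\cdot}[M_n>x]\bigg]\le G\,n\,\ee^{-\gamma x}\,.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gaps}]
The supremum is measurable by continuity in $h$. For $t\in\N$ let
\begin{equation*}
 Q_{t,h}(\omega):=\prob_{t,h,\omega}[L_t=1]
 =\frac{p(t)\,\ee^{h+\omega_t}}{Z_{t,h}(\omega)}\,.
\end{equation*}
This is non-increasing in $h$, because $\ee^{-h}Z_{t,h}$ is a
polynomial in $\ee^h$ with non-negative coefficients. By
\eqref{eq:factor}, given that $i$ and $i+t$ are contacts, they form a
gap with probability $Q_{t,h}(\vartheta^i\omega)$. A union bound gives
\begin{equation}
\label{eq:union}
 \sup_{h\ge h_o}\prob_{n,h,\omega}[M_n>x]\le
 \sum_{i=0}^{n-1}\sum_{t>x}Q_{t,h_o}(\vartheta^i\omega)\,.
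\end{equation}

By \eqref{eq:basic}, the function $s\mapsto\Exd[Z_{m,h_o}^{-s}]$ is
finite on $[-\eta,\eta]$. At $s=0$ it has value $1$ and derivative
$-\Exd[\log Z_{m,h_o}]<0$. Hence $\lambda:=\Exd[Z_{m,h_o}^{-s}]<1$ for
some $s\in(0,1)$. Write $t=km+u$ with integers $k\ge0$ and
$1\le u\le m$. Then \eqref{eq:factor} and \eqref{eq:basic} imply
\begin{equation*}
 Z_{t,h_o}(\omega)\ge\eps_m\,\ee^{h_o+\omega_t}\prod_{j=0}^{k-1}Z_{m,h_o}(\vartheta^{jm}\omega)\,.
\end{equation*}
Since $Q_{t,h_o}\le1$ and the $k$ factors in the product are i.i.d., we
conclude that
\begin{equation*}
 \Exd[Q_{t,h_o}]\le\Exd\big[Q_{t,h_o}^{\,s}\big]\le\eps_m^{-s}\lambda^k
 \le\eps_m^{-s}\lambda^{t/m-1}\,.
\end{equation*}
Taking expectations in \eqref{eq:union} and summing the geometric
series proves the lemma with $\gamma:=-(\log\lambda)/m$.
\end{proof}

\subsection{Logarithmic gaps under conditioning}

It remains to choose $h\ge h_o$ so that $l$ is a median of $L_n$.

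\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to treat the countably many values $r=1/2,1/3,\ldots$, so
we may fix $r$. Take $m$ and $h_o$ from Proposition~\ref{prop:dilute}
and $\gamma$ from Lemma~\ref{lem:gaps}. Define $c_r:=(2A+4)/\gamma$
and
\begin{equation*}
 \Gamma_n(\omega):=4n\,\eps_n^{-2}\sup_{h\ge h_o}\prob_{n,h,\omega}[M_n>c_r\log n]\,.
\end{equation*}
Lemma~\ref{lem:gaps} gives $\Exd[\Gamma_n]=O(n^{-2})$, so
$\sum_n\Gamma_n$ is almost surely finite. Fix $\omega$ in the set of
full probability on which $\Gamma_n(\omega)\to0$ and property $(ii)$
of Proposition~\ref{prop:dilute} holds.

For all sufficiently large $n$ and all integers $l\in[rn,n]$ we have
\begin{equation*}
 \prob_{n,h_o,\omega}[L_n\ge l]\le\prob_{n,h_o,\omega}[L_n\ge rn]\le\frac12\,.
\end{equation*}
The function $h\mapsto\prob_{n,h,\omega}[L_n\ge l]$ is continuous, and
it tends to $1$ as $h\uparrow+\infty$ because
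$\prob_{n,h,\omega}[L_n=n]$ does. It therefore equals $1/2$ at some
$h_*\ge h_o$, which depends on $n$, $l$, and $\omega$.
Lemma~\ref{lem:exchange} now shows that
$\prob_{n,h_*,\omega}[L_n=l]\ge\eps_n^2/(4n)$. As the conditional law
does not depend on $h$, for every $h\in\Rl$ we obtain
\begin{equation*}
 \prob_{n,h,\omega}\big[M_n>c_r\log n\,\big|\,L_n=l\big]
 \le\frac{\prob_{n,h_*,\omega}[M_n>c_r\log n]}{\prob_{n,h_*,\omega}[L_n=l]}
 \le\Gamma_n(\omega)\,.
\end{equation*}
The last term is independent of $l$ and $h$ and tends to $0$.
\end{proof}

\end{document}
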